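\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\setlist[enumerate]{label=\textup{(\alph*)}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{conventions}{Conventions}

\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Fac}{Fac}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\tors}{tors}
\DeclareMathOperator{\torf}{torf}
\DeclareMathOperator{\TTT}{T}
\renewcommand{\mod}{\operatorname{mod}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
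\newcommand{\R}{\mathcal{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}

\begin{document}

\title[$\tau$-tilting finiteness and torsion classes]
{$\tau$-tilting finiteness and torsion classes:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{18E40 (primary); 16G20 (secondary)}

\begin{abstract}
  A theorem of Demonet, Iyama and Jasso says that a finite dimensional
  algebra has finitely many basic $\tau$-tilting modules precisely when
  all of its torsion classes are functorially finite. We give a short
  proof which uses no mutation, no tilting equivalence and no bricks.
  Its main step shows directly that a torsion class properly contained
  in the one generated by a suitable $\tau$-rigid module $M$ consists of
  modules generated by $M$ with one fixed summand deleted. The summand
  is located by a single morphism annihilated by the radical of
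  $\End(M)$. We also recover the accompanying theorems on mutation and
  on bricks.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $K$ is any field and $A$ is a finite dimensional
$K$-algebra. Following Adachi, Iyama and Reiten \cite{AIR}, one calls
an $A$-module $M$ \emph{$\tau$-rigid} when $\Hom_A(M,\tau M)=0$, and
\emph{$\tau$-tilting} when in addition it has as many non-isomorphic
indecomposable summands as $A$. The quotients of finite direct sums of
copies of a $\tau$-rigid module $M$ form a functorially finite torsion
class $\Fac M$. Demonet, Iyama and Jasso determined when there are no
other torsion classes.

\begin{definition}[{\cite[Def.~1.1]{DIJ}}]\label{def}
  The algebra $A$ is \emph{$\tau$-tilting finite} when its basic
  $\tau$-tilting modules fall into finitely many isomorphism classes.
\end{definition}

Our purpose is to give a simpler proof of their main theorem
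\cite[Thms.~1.2 and 3.8]{DIJ}.

\begin{theorem}[see Theorem \ref{main}]\label{intro-main}
  Each of the following is equivalent to $\tau$-tilting finiteness of
  $A$: all torsion classes in $\mod A$ are functorially finite; all
  torsion-free classes in $\mod A$ are functorially finite; the number
  of torsion classes in $\mod A$ is finite.
\end{theorem}

The difficulty is to get from a functorially finite torsion class to a
smaller one while staying above a given, arbitrary, torsion class. In
\cite[Sec.~3.1]{DIJ} this is done by means of the Brenner--Butler
theorem. The torsion classes below $\Fac M$ are embedded among the
torsion classes of $\End_A(M)$, and the simple $\End_A(M)$-modules are
then compared with the mutations of $M$. The rest of that proof uses the
description of the Hasse quiver by mutations \cite{AIR}, and Smal\o's
theorem \cite{Sma} that one half of a torsion pair is functorially
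finite exactly when the other is.

Later work describes inclusions of torsion classes by bricks
\cite{Asa,BCZ,DIRRT}. The most elementary account known to us is
Ringel's \cite{Rin}. He shows that a finitely generated torsion class
has finitely many lower neighbours, and that every smaller torsion class
lies in one of them \cite[Thms.~2.3 and 2.8]{Rin}. This yields an
analogue of Theorem \ref{intro-main} for finite generation, valid in
length categories; see also the introduction of \cite{Sen}. However,
such lower neighbours need not be finitely generated \cite[2.10]{Rin}.
To reach Theorem \ref{intro-main} by this route, one must still prove
that they inherit functorial finiteness.

We replace both routes by a direct proof of the following statement,
which is a form of \cite[Thm.~3.1(a)]{DIJ} that does not mention
mutation.

\begin{theorem}[see Theorem \ref{delete}]\label{intro-delete}
  For every $\tau$-rigid module $N$ there is a basic $\tau$-rigid module
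  $M=M_1\oplus\cdots\oplus M_r$ with $\Fac M=\Fac N$ such that every
  torsion class $\T\subsetneq\Fac M$ satisfies
  $\T\subseteq\Fac(M/M_k)\subsetneq\Fac M$ for some $k$.
\end{theorem}

Here is the idea. Choose $M$ so that every module in $\Fac N$ has a
presentation by modules in $\add M$. Since $M\notin\T$, some summand
$M_k$ has a non-zero morphism to a module in $\T^\perp$ which kills all
radical morphisms $M\to M_k$. If $M_k$ occurred among the generators in
a minimal presentation of some $X\in\T$, this morphism would descend to
$X$, which is impossible. Theorem \ref{intro-main} then follows by
Noetherian induction and $K$-duality, without Smal\o's theorem.

Our contribution is this argument, and the other ingredients are known.
The construction of $M$ in Lemma \ref{presentation} goes back to
Auslander and Smal\o\ \cite{AS81,Sma}; compare \cite[Lem.~3.7]{MS} and
\cite[Prop.~6.17]{Uch}. The deleted summand is a splitting projective in
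the sense of \cite{AS80}. Nilpotency of $\rad\End_A(M)$ is used in
\cite[Lems.~3.7 and 4.3]{DIJ}, \cite{Asa} and \cite[5.3]{Rin} to filter
$M$, and our morphism factors through what Ringel calls the endotop of
$M$. The chain arguments of Section \ref{sec:finite} are adapted from
\cite[Prop.~3.9 and Lem.~3.10]{DIJ}.

Section \ref{sec:prelim} states the background that we quote, and
Section \ref{sec:main} contains the whole proof. In Section
\ref{sec:applications}, which is not needed for Theorem
\ref{intro-main}, we deduce the mutation theorem \cite[Thm.~3.1]{DIJ}
and the characterization by bricks \cite[Thm.~1.4]{DIJ}.

\begin{conventions}
  Modules are finite dimensional right modules, $\mod A$ is their
  category, and $D=\Hom_K(-,K)$. The composite $gf$ means first $f$,
  then $g$. We write $\add M$ for the class of direct summands of the
  modules $M^s$, and $|M|$ for the number of isomorphism classes of
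  indecomposable summands of $M$. In a decomposition
  $M=M_1\oplus\cdots\oplus M_r$ of a basic module, the $M_i$ are
  indecomposable and pairwise non-isomorphic.
\end{conventions}

\section{Preliminaries}\label{sec:prelim}

Let $\C$ be a full additive subcategory of $\mod A$. A \emph{right
$\C$-approximation} of $X$ is a morphism $W\to X$ with $W\in\C$ through
which all morphisms from objects of $\C$ to $X$ factor. Left
approximations are dual, and $\C$ is \emph{functorially finite} when
every module has approximations of both kinds. We put
$\C^\perp=\{Y\mid\Hom_A(\C,Y)=0\}$.

\subsection{Torsion classes}

A \emph{torsion class} is a full subcategory of $\mod A$ containing $0$
and closed under quotients and extensions. Replacing quotients by
submodules defines \emph{torsion-free classes}. They form sets $\tors A$
and $\torf A$, and $\T\mapsto\T^\perp$ is an inclusion-reversing
bijection between these. For $\T\in\tors A$, each module $X$ has a
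largest submodule $tX$ in $\T$, and $X/tX\in\T^\perp$. The duality $D$
between $\mod A$ and $\mod A^{\op}$ exchanges torsion classes with
torsion-free classes and preserves functorial finiteness.

\subsection{$\tau$-rigid modules}

We use $\tau$-rigidity in the following form.

\begin{proposition}[{\cite[Prop.~5.8 and Thm.~5.10]{AS81}}]\label{AS}
  A module $N$ is $\tau$-rigid if and only if $\Ext^1_A(N,\Fac N)=0$.
  For such $N$, the class $\Fac N$ is a functorially finite torsion
  class.
\end{proposition}

The next two facts serve only to connect torsion classes with the
wording of Definition \ref{def}. The results that we quote from
\cite{AIR} do not depend on the standing assumption there that $K$ is
algebraically closed; compare \cite[Sec.~2.1]{DIJ}.

\begin{proposition}[{\cite[Thms.~2.10 and 2.7]{AIR}}]\label{AIR}
  \leavevmode
  \begin{enumerate}
  \item Every $\tau$-rigid module is a direct summand of a
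    $\tau$-tilting module.
  \item A basic $\tau$-tilting module $M$ is determined up to
    isomorphism by $\Fac M$.
  \end{enumerate}
\end{proposition}

\section{Main results on $\tau$-rigid modules and torsion classes}
\label{sec:main}

\subsection{A general result on deleting a summand}

This subsection is devoted to the following theorem, which holds for
every finite dimensional algebra.

\begin{theorem}\label{delete}
  Let $N$ be a $\tau$-rigid module. There is a basic $\tau$-rigid module
  $M=M_1\oplus\cdots\oplus M_r$, with $N\in\add M$ and $\Fac M=\Fac N$,
  such that for each torsion class $\T\subsetneq\Fac M$ there is an
  index $k$ with
  \[
    \T\subseteq\Fac(M/M_k)\subsetneq\Fac M.
  \]
\end{theorem}

The module $M$ comes from a classical construction, for which we give an
elementwise proof.

\begin{lemma}\label{presentation}
  Let $N$ be a $\tau$-rigid module. There is a basic $\tau$-rigid module
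  $M$, with $N\in\add M$ and $\Fac M=\Fac N$, such that each
  $X\in\Fac M$ fits into an exact sequence
  \begin{equation}\label{eq:pres}
    0\to Z\to M'\to X\to0
    \qquad\text{with $M'\in\add M$ and $Z\in\Fac M$.}
  \end{equation}
\end{lemma}

\begin{proof}
  Let $v\in N^d$ be an element whose coordinates form a $K$-basis of
  $N$, and let $q\colon N^d\to C:=N^d/vA$ be the projection. Let $M$ be
  basic with $\add M=\add(N\oplus C)$. Then $\Fac M=\Fac N$. For
  $X\in\Fac N$ we have
  \begin{equation}\label{eq:universal}
    X=\{h(v)\mid h\in\Hom_A(N^d,X)\},
  \end{equation}
  because the right-hand side is a subspace containing the image of
  every morphism $N\to X$. Hence the first map in the exact sequence
  \[
    \Hom_A(N^d,X)\to\Hom_A(vA,X)\to\Ext^1_A(C,X)\to\Ext^1_A(N^d,X)=0
  \]
  is onto. So $\Ext^1_A(C,X)=0$, and $M$ is $\tau$-rigid by Proposition
  \ref{AS}.

  Let $p\colon M'=M^s\to X$ have a $K$-basis of $\Hom_A(M,X)$ as its
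  components. This is a surjective right $(\add M)$-approximation. Given
  $z\in\Ker p$, apply \eqref{eq:universal} to $M'$ to find
  $h\colon N^d\to M'$ with $h(v)=z$. Since $ph$ kills $v$, it factors
  through $q$. As $C\in\add M$, we obtain $ph=ph'q$ for some
  $h'\colon C\to M'$. Now $h-h'q$ maps $N^d$ into $\Ker p$ and sends $v$
  to $z$. Therefore $\Ker p\in\Fac N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{delete}]
  Take $M$ from Lemma \ref{presentation}, and let $\T\subsetneq\Fac M$
  be a torsion class. Then $M\notin\T$, so $Y:=M/tM$ is a non-zero
  module in $\T^\perp$. Since $\Hom_A(M,Y)\neq0$ and $J:=\rad\End_A(M)$
  is nilpotent, there is a non-zero $g\colon M\to Y$ with $gJ=0$. Fix
  $k$ such that the restriction $g_k\colon M_k\to Y$ is non-zero. We
  claim:
  \begin{equation}\label{eq:split}
    \text{if $Z\in\Fac M$, $f\colon Z\to M_k$ and $g_kf\neq0$,
      then $f$ has a section.}
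  \end{equation}
  Indeed, $g_kfu\neq0$ for some $u\colon M\to Z$. So $fu$, viewed as an
  endomorphism of $M$, is not in $J$. Thus one of its components
  $M_j\to M_k$ is invertible, which proves the claim.

  By \eqref{eq:split}, any surjection $(M/M_k)^s\to M_k$ would split.
  This is impossible as $M$ is basic, so $\Fac(M/M_k)\subsetneq\Fac M$.

  Now let $X\in\T$, and choose a sequence \eqref{eq:pres} with
  $\dim_KM'$ minimal. Suppose that there is a split epimorphism
  $\pi\colon M'\to M_k$. As $\Hom_A(X,Y)=0$, the non-zero morphism
  $g_k\pi$ cannot vanish on $Z$. By \eqref{eq:split} there is
  $\sigma\colon M_k\to Z\subseteq M'$ with $\pi\sigma=1$. Then
  $\sigma(M_k)$ is a direct summand of $M'$ contained in $Z$, and
  factoring it out of both gives a smaller sequence \eqref{eq:pres}.
  This contradiction shows that $M'\in\add(M/M_k)$, whence
  $X\in\Fac(M/M_k)$.
\end{proof}

\begin{example}
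  One cannot always take $M=N$. Let $A$ be the path algebra of type
  $A_2$, let $N$ be its indecomposable module of length two, and let $S$
  be the top of $N$. Then $\T=\add S$ is a non-zero torsion class
  properly contained in $\Fac N$, whereas deleting the only summand of
  $N$ leaves $0$. Lemma \ref{presentation} gives $M=N\oplus S$, and
  $\T=\Fac(M/N)$.
\end{example}

\subsection{$\tau$-tilting finite algebras}\label{sec:finite}

We come to the theorem of Demonet, Iyama and Jasso.

\begin{theorem}\label{main}
  For a finite dimensional algebra $A$ over any field, these four
  conditions are equivalent:
  \begin{enumerate}
  \item $A$ is $\tau$-tilting finite.
  \item All torsion classes in $\mod A$ are functorially finite.
  \item All torsion-free classes in $\mod A$ are functorially finite.
  \item The set $\tors A$, or equivalently $\torf A$, is finite.
  \end{enumerate}
\end{theorem}

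Write $\R\subseteq\tors A$ for the set of classes $\Fac N$ with $N$
$\tau$-rigid. Theorem \ref{delete} enters through the following
consequence.

\begin{proposition}\label{induction}
  If $\R$ satisfies the descending chain condition, then $\tors A$ is
  finite and equal to $\R$. In particular, \textup{(b)} and \textup{(d)}
  hold.
\end{proposition}

\begin{proof}
  Call $\U\in\R$ \emph{good} if it contains only finitely many torsion
  classes and all of them belong to $\R$. Summands of $\tau$-rigid
  modules are $\tau$-rigid. So, by Theorem \ref{delete}, there are
  finitely many members of $\R$ strictly below $\U$ such that each
  torsion class strictly below $\U$ is contained in one of them. If
  these are good, then so is $\U$. By Noetherian induction all members
  of $\R$ are good, including $\mod A=\Fac A$. The last assertion
  follows from Proposition \ref{AS}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
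  (a)$\Rightarrow$(b). By Proposition \ref{AIR}(a) there are finitely
  many indecomposable $\tau$-rigid modules up to isomorphism. So $\R$ is
  finite, and Proposition \ref{induction} applies.

  (c)$\Rightarrow$(b),(d). Let $\T_1\supseteq\T_2\supseteq\cdots$ be
  torsion classes. Then $\F:=\bigcup_i\T_i^\perp$ is a torsion-free
  class, so there is a right $\F$-approximation $W\to DA$. Each module
  in $\F$ embeds in some $(DA)^s$, and the embedding lifts to an
  embedding in $W^s$. Choosing $i$ with $W\in\T_i^\perp$, we get
  $\F=\T_i^\perp$. Hence the chain is stationary, and Proposition
  \ref{induction} applies.

  (b)$\Rightarrow$(c). By duality, this is the implication
  (c)$\Rightarrow$(b) for $A^{\op}$.

  (d)$\Rightarrow$(a). This follows from Proposition \ref{AIR}(b).
\end{proof}

\section{Applications to mutation and bricks}\label{sec:applications}

\subsection{Mutation of support $\tau$-tilting modules}

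A \emph{support $\tau$-tilting pair} $(M,P)$ consists of a $\tau$-rigid
module $M$ and a projective module $P$ with $\Hom_A(P,M)=0$ and
$|M|+|P|=|A|$. We take all pairs to be basic and consider them up to
isomorphism. Two distinct pairs are \emph{mutations} of each other when
they share a direct summand $(U,Q)$ with $|U|+|Q|=|A|-1$. To put Theorem
\ref{delete} into this language we need two facts from \cite{AIR}.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The map $(M,P)\mapsto\Fac M$ is a bijection from these pairs to
  the functorially finite torsion classes. Moreover, $\add M$ consists
  of the $X\in\Fac M$ with $\Ext^1_A(X,\Fac M)=0$, and $\add P$ consists
  of the projectives $Q$ with $\Hom_A(Q,M)=0$
  \cite[Props.~2.2, 2.3 and Thm.~2.7]{AIR}.
\item There is a bijection $(M,P)\mapsto(M^\dagger,P^\dagger)$ from the
  pairs over $A$ to those over $A^{\op}$ such that
  $\Fac M^\dagger=D((\Fac M)^\perp)$. It is defined summand by summand,
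  so it and its inverse preserve mutation
  \cite[Thm.~2.14 and Prop.~2.16]{AIR}.
\end{enumerate}

\begin{corollary}[{\cite[Thm.~3.1]{DIJ}}]
  Let $(M,P)$ be a support $\tau$-tilting pair and let $\T\in\tors A$.
  \begin{enumerate}
  \item If $\T\subsetneq\Fac M$, then
    $\T\subseteq\Fac L\subsetneq\Fac M$ for some mutation $(L,Q)$ of
    $(M,P)$.
  \item If $\Fac M\subsetneq\T$, then
    $\Fac M\subsetneq\Fac L\subseteq\T$ for some mutation $(L,Q)$ of
    $(M,P)$.
  \end{enumerate}
\end{corollary}

\begin{proof}
  (a) By (i) and Proposition \ref{AS}, the module that Theorem
  \ref{delete} attaches to $M$ is $M$ itself. Thus
  $\T\subseteq\Fac(M/M_k)\subsetneq\Fac M$ for some $k$. Let $(L,Q)$ be
  the pair with $\Fac L=\Fac(M/M_k)$. It differs from $(M,P)$, and by
  (i) it has $(M/M_k,P)$ as a direct summand.

  (b) Apply (a) over $A^{\op}$ to $D(\T^\perp)\subsetneq\Fac M^\dagger$,
  and translate back by (ii).
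\end{proof}

\subsection{Bricks}

A \emph{brick} is a module whose endomorphism ring is a division ring.
Given Theorem \ref{main}, the characterization by bricks follows from
two known elementary arguments; see \cite[Lem.~4.4]{DIJ} and
\cite{BCZ,DIRRT}. We include them for completeness.

\begin{corollary}[{\cite[Thm.~1.4]{DIJ}}]
  The algebra $A$ is $\tau$-tilting finite precisely when it has
  finitely many bricks up to isomorphism.
\end{corollary}

\begin{proof}
  By Theorem \ref{main} it suffices to show that a torsion class is
  determined by the bricks it contains, and that a brick $S$ is
  determined by the smallest torsion class $\TTT(S)$ containing it.

  Let $\U\not\subseteq\T$ be torsion classes, and take
  $X\in\U\setminus\T$ of least dimension. All proper quotients of $X$
  lie in $\T$. As $\T$ is closed under extensions, no non-zero submodule
  of $X$ does. Hence every non-zero endomorphism of $X$ is injective,
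  and $X$ is a brick.

  For a brick $S$, the modules all of whose non-zero morphisms to $S$
  are surjective form a torsion class. It contains $S$, hence $\TTT(S)$.
  Suppose that $\TTT(S)=\TTT(S')$ for a brick $S'$. Then
  $\Hom_A(S',S)\neq0$, since otherwise $\Hom_A(-,S)$ would vanish on
  $\TTT(S')$, which contains $S$. So $S'$ maps onto $S$. By symmetry $S$
  maps onto $S'$, and $S\cong S'$.
\end{proof}

\end{document}
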